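\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathsf{E}}
\def\M{\mathsf{M}}
\def\d{\delta}
\def\e{\varepsilon}

\begin{document}

\title{\bf On sumsets and very popular differences of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A set of reals $A=\{a_1<\dots<a_n\}$ is called convex when its gaps $d_i=a_{i+1}-a_i$ satisfy
$$d_1<d_2<\dots<d_{n-1}\,.$$
Erd\H{o}s conjectured that $|A\pm A|\gg_\e |A|^{2-\e}$ for such sets. The first superlinear bound is due to Hegyv\'ari \cite{h}. The exponent $3/2$ was reached by Elekes, Nathanson and Ruzsa \cite{enr}, Konyagin \cite{k} and Garaev \cite{g}. Schoen and Shkredov \cite{ss} went further and obtained
$$|A-A|\gg |A|^{8/5}\log^{-2/5}|A|\,,\qquad |A+A|\gg |A|^{14/9}\log^{-2/3}|A|\,,$$
as well as $|A+A|^3|A-A|^2\log^2|A|\gg |A|^8$. The exponent for sums was then raised to $58/37$ by Shkredov \cite{sh}, to $30/19$ by Rudnev and Stevens \cite{rs}, and to $46/29$ by Cushman \cite{c}. Small gains for differences were made in \cite{b}, \cite{c}. Recently Cushman, Demeter and Wu \cite{cdw} found a nearly sharp bound for the three-fold energy of points on a convex curve, and deduced that
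$$|A-A|\gg_\e |A|^{5/3-\e}\,,\qquad |A+A|\gg_\e |A|^{8/5-\e}\,.$$
We prove the following.

\begin{theorem}\label{main}
For every convex set $A$ with $|A|\ge2$ and every $\e>0$,
$$|A+A|\gg_\e |A|^{74/45-\e}\,.$$
Moreover,
$$|A-A|\gg |A|^{5/3}\log^{-7/3}|A|\qquad\text{and}\qquad |A+A|^2|A-A|\log^7|A|\gg |A|^5\,.$$
\end{theorem}

The first inequality, where $74/45=1.644\dots$, is our main result. The other two raise the exponent $8$ in the mixed estimate of \cite{ss} to $25/3$. With $|A|^\e$ in place of the logarithms, these two can also be derived from \cite{cdw}. We do not reach the conjecture, nor the exponent $5/3$ for sums.

As in \cite{ss}, \cite{rs}, \cite{c}, \cite{cdw}, we study the map $(b,x,x')\mapsto(b+x,b+x')$, where both sums and the difference $x-x'$ are popular. As in \cite{cdw}, its image is bounded by counting solutions of a six-term equation. We gain in two places. First, we pass to nearby elements, in the spirit of \cite{g} and \cite{cdw}, so that $x-x'$ need not have too many representations. Second, we estimate the collisions of the map more precisely than the third energy allows. For this we show that, on a large part of $A$, the Szemer\'edi--Trotter bound for the number of differences with $\tau$ representations admits a power saving whenever $|A|^{2/3+\e}\le\tau\le|A|^{1-\e}$ (Lemma \ref{rich}). This range extends all the way down to Jarn\'{\i}k's bound \cite{j} for lattice points on a convex curve.

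\section{Preparations}

For a finite set $X\subset\mathbb R$ put $X_s=X\cap(X-s)$, $\d_X(s)=|X_s|$ and $\E(X)=\sum_s\d_X(s)^2$. We write $F\lesssim G$ if $F\ll_\e n^\e G$ for every $\e>0$, and we always assume that $n$ is large. The first lemma is Corollary 5 of \cite{ss}.

\begin{lemma}\label{e3}
If $A$ is convex, then $\sum_s\d_A(s)^3\ll|A|^3\log|A|$.
\end{lemma}

Call a convex set {\it balanced} if all its gaps lie in $[1,2]$.

\begin{lemma}\label{bal}
If $A$ is convex, then either $|A+A|,|A-A|\gg|A|^2$, or $A$ contains a dilate of a balanced set of size $\gg|A|/\log|A|$.
\end{lemma}

\begin{proof}
Let $k=\lfloor n/3\rfloor$. If $d_{2k}>nd_k$, then the diameter of $\{a_1,\dots,a_k\}$ is smaller than every gap of $\{a_{2k+1},\dots,a_n\}$. The sums of these two sets are then distinct, and so are the differences. Otherwise $d_k,\dots,d_{2k}$ fall into $O(\log n)$ dyadic ranges, and we take the most popular one.
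\end{proof}

In the rest of this section $A$ is balanced and $|A|=n$. For $h\ge1$ the number $a_{i+h}-a_i$ lies in $[h,2h]$ and strictly increases with $i$. Hence
\begin{equation}\label{basic}
\d_A(s)\le|s|\quad(s\ne0)\,,\qquad \sum_{0<|s|\le L}\d_A(s)\le 2nL\,.
\end{equation}

Let $\psi(s)=(\d_A*\d_A)(s)$ be the number of solutions of $a+b-a'-b'=s$ in $A$. The next lemma is a local form of the six-term estimate that follows from \cite{cdw}. Its proof was suggested by the high--low method of \cite{gmw}.

\begin{lemma}\label{six}
For $1\le L\le 2n$ we have
$$\sum_{0<|s|\le L}\d_A(s)\psi(s)\ll n^3L\log n\,.$$
\end{lemma}

\begin{proof}
For $y>0$ let $G(x,y)=\sum_{s\ne0}\d_A(s)e^{isx-|s|y}$. Then $G+n$ is the Poisson integral of $|\sum_{a\in A}e^{iax}|^2$, so it is a positive harmonic function. Harnack's inequality gives $|\nabla G|\le(G+n)/y$. Treating the cases $G\ge n$ and $-n<G<n$ separately, we get
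$$G|\nabla G|^2\le y^{-2}(G^3+3nG^2)+n|\nabla G|^2\,.$$
Let $\M$ denote the mean value over $x\in\mathbb R$. By Parseval's identity and (\ref{basic}), $\M G^2\ll ny^{-2}$ and $\M|\nabla G|^2\ll ny^{-4}$. Put
$$I(y)=\M G^3=\sum_{\substack{s_1+s_2+s_3=0\\ s_1s_2s_3\ne0}}\ \prod_{k=1}^3\d_A(s_k)e^{-|s_k|y}\,.$$
Since $G$ is harmonic, $I''=6\M(G|\nabla G|^2)$. Thus, with an absolute constant $C$,
$$\big(y^{-4}(y^2I)'\big)'=y^{-4}(y^2I''-6I)\le Cn^2y^{-6}\,.$$
The functions $I$ and $I'$ decay exponentially, so integrating over $[y,\infty)$ gives $-(y^2I)'\le Cn^2/y$. Also $I(1)\ll n^2$ by (\ref{basic}). A second integration yields $I(1/L)\ll n^2L^2\log n$.

Let $g$ be the restriction of $\d_A$ to $0<|s|\le L$. Then
$$\|1_A*g\|_2^2=\sum_{s,s'}g(s)g(s')\d_A(s-s')\le n\sum_sg(s)^2+e^4I(1/L)\ll n^2L^2\log n\,.$$
The case $L=2n$ shows that $\|1_A*\d_A\|_2^2\ll n^4\log n$. The sum in the lemma equals $\langle 1_A*g,1_A*\d_A\rangle$, and the Cauchy--Schwarz inequality finishes the proof.
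\end{proof}

Next we count small parallelograms, by an argument with short steps of the kind used in \cite{j} and \cite{g}.

\begin{lemma}\label{par}
For every positive integer $M$, the number of triples $(x,s,t)$ with $0<|s|,|t|\le M$ and $x,x+s,x+t,x+s+t\in A$ is $O(M^{8/3})$.
\end{lemma}

\begin{proof}
By symmetry we may take $s,t>0$. Denote the four elements by $a_i,a_j,a_k,a_l$, so that
$$a_i+a_l=a_j+a_k\,,\qquad i<j,k<l\le i+2M\,.$$
Put $e=(j-i)-(l-k)$. Convexity gives $1\le e\le s/d_i-s/d_{l-1}\le M(d_{l-1}-d_i)$. The four indices lie in one of the intervals $[2bM,2(b+2)M]$, $b\ge0$, and the oscillations of $(d_i)$ on these intervals add up to at most $2$. So there are $O(M)$ choices of the interval together with $e$. We fix one and show that it has $O(M^{5/3})$ solutions.

If two distinct solutions share $i$, or share $l$, then $j$ and $k$ change in strictly opposite directions. Indeed, if $j$ and $k$ increased by $p,q\ge0$, then $(a_{j+p}-a_j)+(a_{k+q}-a_k)$ would equal $a_{l+p+q}-a_l$ in the first case and $a_{i+p+q}-a_i$ in the second. The former is too large since $l>j,k$. The latter is too small since $i<j$ and $i+p<k$.

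For each $i$, order the solutions by $j$. All but $O(M^{2/3})$ of them are followed by a solution $(i,j+p,k-q,l+p-q)$ with $1\le p,q\le M^{1/3}$. In that case
$$a_{l+p-q}-a_l=(a_{j+p}-a_j)-(a_k-a_{k-q})\,.$$
For fixed $l,p,q$, the right side strictly increases along the solutions with this $l$, ordered by $j$. Hence $(l,p,q)$ determines the solution, and the total is $O(M^{5/3})$.
\end{proof}

Let $\pi_L(Y)$ be the number of pairs $(y,y')\in Y^2$ with $0<|y-y'|\le L$.

\begin{lemma}\label{pairs}
Let $Y\subseteq A$ and $0<K\le L\le2n$. Then $\pi_L(Y)\ll (L/K)(\pi_K(Y)+|Y|)$. If $|Y|\ge 8n/K$, then
$$\pi_L(Y)\ll \frac LK\,\pi_K(Y)\qquad\text{and}\qquad |Y|^2\ll\frac nK\,\pi_K(Y)\,.$$
\end{lemma}

\begin{proof}
Cover $A$ by at most $4n/K$ consecutive half-open intervals of length $K$, the $k$-th of which contains $y_k$ elements of $Y$. Then $\pi_L(Y)\ll(L/K)\sum y_k^2$, and
$$K|Y|^2/(4n)\le\sum y_k^2\le\pi_K(Y)+|Y|\,.$$
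If $|Y|\ge8n/K$, this implies $\pi_K(Y)\ge|Y|$.
\end{proof}

Set $d_i=d_1$ for $i<1$ and $d_i=d_{n-1}$ for $i\ge n$, and extend the sequence $(a_i)$ accordingly. An element $a_i\in A$ is {\it regular} if
$$d_{i+h}-d_{i-h}\le 600h/n\qquad\text{for all }h\ge1\,.$$
At most $n/100$ elements are not regular. To see this, cover their indices by intervals $[i-h,i+h]$ violating the inequality, with no point in more than two of them. Then $\sum600h/n\le2$, so $\sum(2h+1)\le n/100$.

We come to the main lemma. The Szemer\'edi--Trotter theorem would give $O(\ell^3)$ here. Step 3 of the proof uses the familiar principle that nearby lattice points in a thin strip around a curve are collinear, see e.g.\ \cite{hs}.

\begin{lemma}\label{rich}
Let $X\subseteq A$ consist of regular elements, let $\e>0$, and let $\ell\le n^{1/3-\e}$ be a positive integer. Then
$$|\{t:\d_X(t)\ge n/\ell\}|\ll_\e n^\e\ell^2\big(1+\ell n^{-1/10}\big)\,.$$
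\end{lemma}

\begin{proof}
Let $T=\{t>0:\d_X(t)\ge n/\ell\}$, $|T|=\rho\ell^2$ and $\lambda=n^{\e/100}$. We assume that
\begin{equation}\label{rho}
\rho\ge n^\e\max(1,\ell n^{-1/10})
\end{equation}
and derive a contradiction for $n$ large in terms of $\e$.

For $z=(i,j)\in\mathbb Z^2$ put $f(z)=a_j-a_i$, and write $|(u,v)|=|u|+|v|$. By a chain we mean a sequence of points which strictly increases in both coordinates. For $t\in T$, the points with $a_i,a_j\in X$ and $f(z)=t$ form a chain. Let $w(z)=(h,h')$ be the step from $z$ to the next point of this chain, and call $z$ {\it marked} if $h\le2\ell$. Each chain has at least $n/(3\ell)$ marked points, so there are at least $\rho n\ell/3$ in all. Since $a_{i+h}-a_i=a_{j+h'}-a_j$, the marked points with a given step also form a chain.

For a marked point put
$$\theta(z)=h'/h\in[1/2,2]\,,\qquad \nu(z)=(d_{i+4\ell}-d_{i-4\ell})+(d_{j+4\ell}-d_{j-4\ell})\ll\ell/n\,.$$
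The slope $\theta(z)$ is the mean of $d_i,\dots,d_{i+h-1}$ divided by the mean of $d_j,\dots,d_{j+h'-1}$. Hence $\theta(z)=d_i/d_j+O(\nu(z))$, and for $\omega=(u,v)$ with $|\omega|\le2\ell$,
\begin{equation}\label{lin}
f(z+\omega)-f(z)=vd_j-ud_i+O(|\omega|\nu(z))=(v-u\theta(z))d_j+O(|\omega|\nu(z))\,.
\end{equation}
By regularity, the same holds for all $|\omega|\ll\ell$ with $\ell/n$ in place of $\nu(z)$.

\medskip
{\it Step 1. Pigeonholing.}
Let $k=\lceil2/\e\rceil$. Regard the marked points with $\nu(z)\le n^{-3k}$ as the edges of a graph on $\{1,\dots,n\}$. A closed walk of length $2k$ is determined by its first vertex, the directions in which its edges are traversed, and their steps. The corresponding product of the numbers $(h'/h)^{\pm1}$ is $1+O_k(n^{-3k})$. It is a ratio of two integers not exceeding $n^{2k}$, so it equals $1$. By the divisor bound there are $O_k(n^2\ell^{2k})$ such walks. Their number is at least the $2k$-th power of the average degree. So the graph has $O_k(n^{1+1/k}\ell)=o(\rho n\ell)$ edges, and we discard these points.

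By dyadic pigeonholing there are powers of two $q\le m\le2\ell$ and $\nu\ll\ell/n$, and a set $Z$ of at least $\rho n\ell/\lambda$ marked points, on which $h\in[m,2m)$, $\nu(z)\in[\nu,2\nu)$, and the reduced denominator of $\theta(z)$ lies in $[q,2q)$. There are $O(q^2)$ possible slopes, each belonging to $O(m/q)$ steps. Thus $|Z|\ll nqm$, and
\begin{equation}\label{qm}
qm\gg\rho\ell/\lambda\,.
\end{equation}
We choose two parameters as follows.
\begin{align*}
&\text{Case I, }\ \ell\le n^{1/5-\e}: && U=2\ell\,, && J=4q\ell\,.\\
&\text{Case II, }\ \ell> n^{1/5-\e}: && U=\lambda^5m/\rho\,, && J=U^2\,.
\end{align*}
In Case II, (\ref{rho}) and (\ref{qm}) give $U\gg\lambda^4$ and $U/q\ll\lambda^6\ell/\rho^2=o(1)$. So in both cases $1\le U\le2\ell$ and $J\ll\ell^2$. Also
\begin{equation}\label{UJ}
\lambda^5\ell^3UJ=o(nm)\,,
\end{equation}
because the left side is $O(\lambda^5\ell^5m)$ in Case I and $O(\lambda^{20}\ell^2n^{3/10}m)$ in Case II.

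Let $W$ be the largest multiple of $\ell$ not exceeding $n/(\lambda qU)$. As $\ell^3\le n^{1-3\e}$, we have $W\asymp n/(\lambda qU)$ and $\lambda^{10}\ell\le W\le n$. Cut the range of the first coordinate into windows $[bW,(b+1)W)$, $b\ge0$. Let $Z(z)$ be the set of points of $Z$ with the same window and the same value of $f$ as $z$, and put
$$Z'=\{z\in Z:|Z(z)|\ge W/(\lambda^2\ell)\}\,.$$
Then $|Z\setminus Z'|\le2n|T|/(\lambda^2\ell)$, so $|Z'|\ge|Z|/2$.

\medskip
{\it Step 2. A cluster of points.}
Let $R=\lceil\lambda^3\ell/q\rceil$. We claim that some window contains distinct points $z_1,\dots,z_R\in Z'$ with a common slope $\theta$, such that each difference $\omega=(u,v)$ of two of them satisfies
\begin{equation}\label{cluster}
|\omega|\le U\,,\qquad |v-u\theta|\ge|\omega|/J\,.
\end{equation}

In Case I, tile the plane by squares of side $\ell$ aligned with the windows. If $(i,j)$ and $(i',j')$ are marked, $i'\ge i+2\ell$ and $j'\le j-4\ell$, then the second point has strictly larger slope. So the points with a given slope meet $O(1)$ squares on each antidiagonal, and $O(n/\ell)$ squares in all. Some square therefore contains $\gg\rho\ell^2/(\lambda q^2)$ points of $Z'$ with one slope $\theta$. A line of slope $\theta$ contains $O(\ell/q)$ of them. As $\rho\ge\lambda^{100}$, we can choose $R$ of them on distinct such lines. Then $|v-u\theta|\ge1/(2q)$, which gives (\ref{cluster}).

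In Case II, take the points of $Z'$ with a given step and window, and split them into groups of $R$ consecutive points. In total $O(qmRn/W)=O(\lambda^4\ell^4)=o(|Z|)$ points are left over. So the number of groups is
$$\gg|Z|/R\gg\lambda\, nqm/U\,.$$
The diameters of the groups with a given step add up to at most $2n$. Hence $O(nqm/U)$ groups have diameter exceeding $U$.

If one of the remaining groups violates (\ref{cluster}), then it has a difference $(u,v)$ with $1\le u\le U<q$ and $1\le v\ll u$ such that
$$1/(2q^2)\le|v/u-\theta|\ll1/J\,.$$
Distinct slopes differ by at least $1/(4q^2)$, so for given $(u,v)$ this leaves $O(q^2/J)$ slopes and $O(qm/J)$ steps. If $V\le u<2V$, there are $O(V^2)$ choices of $(u,v)$, and each step has at most $2n/V$ groups of diameter at least $V$. Summing over dyadic $V\le U$, we find $O(nqmU/J)=O(nqm/U)$ such groups. So some group satisfies (\ref{cluster}).

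\medskip
{\it Step 3. Two chains overlap after translation.}
Put $Y_a=Z(z_a)+z_1-z_a$ for $1\le a\le R$. By regularity, $d_i$ and $d_j$ vary by $O(W/n)$ as $(i,j)$ runs over $Z(z_a)$. Apply (\ref{lin}) with $\omega=z_1-z_a$, both at $z_a$ and at $z\in Z(z_a)$. This gives
$$f(y)-f(z_1)\ll UW/n=o(1/q)\qquad\text{for all }y\in Y_1\cup\dots\cup Y_R\,.$$
Let $y,y'$ be distinct points of this union, with $y'-y=(u,v)$ and $|u|\le\ell$. Then $v\ll\ell$, and both points lie within $O(\ell)$ of some $z\in Z$. Since $\ell^2/n=o(1/q)$, (\ref{lin}) gives $v-u\theta(z)=o(1/q)$. Hence $v=u\theta(z)$ and $|u|\ge q$. The first coordinates in the union are therefore at least $q/2$ apart, and the union has $O(W/q)$ points.

Choose $\lceil W/(\lambda^2\ell)\rceil$ points in each $Y_a$. The sizes of these subsets add up to at least $\lambda W/q$. By the Cauchy--Schwarz inequality, $|Y_a\cap Y_b|\gg qW/(\lambda^4\ell^2)$ for some $a\ne b$. Put
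$$\omega=(u,v)=z_b-z_a\,,\qquad \sigma=f(z_b)-f(z_a)\,,$$
and let $\Omega=\{z\in Z(z_a):f(z+\omega)-f(z)=\sigma\}$. Then $z_a\in\Omega$ and
\begin{equation}\label{low}
|\Omega|\gg\frac{qW}{\lambda^4\ell^2}\asymp\frac{n}{\lambda^5\ell^2U}\,.
\end{equation}

{\it Step 4. The overlap is small.}
By (\ref{lin}), every $z=(i,j)\in\Omega$ satisfies
\begin{equation}\label{sig}
(v-u\theta(z))d_j=\sigma+O(|\omega|\nu)\,.
\end{equation}
Put $\beta=|\sigma|/|\omega|$. We have $J\nu\ll\ell^3/n=o(1)$. So (\ref{cluster}) and (\ref{sig}) at $z=z_a$ give $1/J\ll\beta\ll1$. In particular $\nu=o(\beta)$, and $|v-u\theta(z)|\asymp|\sigma|$ on $\Omega$.

The slopes of the points of $\Omega$ lie in an interval of length $O(\beta W/n+\nu)$. If $|u|\ge|\omega|/10$, this follows from $\theta(z)=v/u-\sigma/(ud_j)+O(\nu)$. Otherwise $\beta\gg1$, and it follows from $\theta(z)=d_i/d_j+O(\nu)$. As $q^2\nu=o(1)$, only $O(1+q^2\beta W/n)$ slopes occur.

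Fix one of them. Then (\ref{sig}) confines $d_j$, and hence also $d_i$, to an interval of length $O(\nu/\beta)$. Take a maximal family of points of $\Omega$ with this slope whose first coordinates are at least $16\ell$ apart. Their second coordinates are at least $8\ell$ apart, so the numbers $\nu(z)\ge\nu$ add up to $O(\nu/\beta)$ over the family. Thus the family has $O(1/\beta)$ members. The first coordinates in $Z(z_a)$ are at least $m$ apart, so the slope occurs $O(\ell/(m\beta))$ times. Altogether
$$|\Omega|\ll\frac{\ell}{m\beta}\Big(1+\frac{q^2\beta W}{n}\Big)\ll\frac{\ell J}{m}+\frac{\ell qW}{n}\,.$$
In view of (\ref{UJ}) and $\lambda^4\ell^3=o(n)$, this contradicts (\ref{low}).
\end{proof}

\section{The proof of Theorem \ref{main}}

By Lemma \ref{bal} it is enough to show that a balanced set $A$ of size $n$ satisfies
\begin{equation}\label{goal}
|A+A|\gtrsim n^{74/45}\,,\qquad \min\big(|A-A|^3,\,|A+A|^2|A-A|\big)\gg n^5/\log^2n\,.
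\end{equation}

We begin with the first bound. Put $r=n^{16/45}$. We may assume that $|A+A|\le n^2/(1000r)$. Let $S$ be the set of sums with at least $r$ representations. At most $n^2/1000$ pairs have their sum outside $S$, so all but $n/250$ elements $x\in A$ satisfy
\begin{equation}\label{good}
|\{b\in A:b+x\in S\}|\ge3n/4\,.
\end{equation}
Let $A'$ be the set of regular elements and $T_0=\{t:\d_{A'}(t)>n^{9/10}\}$. For $x\in A'$ put
$$D(x)=\sum_{t\in T_0,\ x+t\in A'}\d_{A'}(t)\,.$$
By Lemma \ref{rich} with dyadic $\ell\le2n^{1/10}$, we have $\sum_xD(x)=\sum_{t\in T_0}\d_{A'}(t)^2\lesssim n^2$. Hence there is a set $X\subseteq A'$ with $|X|\ge0.9n$, all of whose elements satisfy (\ref{good}) and $D(x)\lesssim n$. We will prove that $\E(X)\lesssim n^2r$.

Write $\d=\d_X$, and for $1\le L\le2n$ put
$$E(L)=\sum_{0<|s|\le L}\d(s)^2=\sum_t\pi_L(X_t)\,.$$
By (\ref{basic}), $E(L)\le2nL^2$. Define
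$$\kappa=n^{-1/20}+\sup_{1\le L\le2n}\frac{E(L)}{nL\max(L,n^{1/3})}\,.$$
We claim that for $1\le L\le 2n$,
\begin{equation}\label{coll}
\sum_{t\notin T_0}\d(t)\pi_L(X_t)\lesssim\kappa n^2L\,.
\end{equation}
Fix $\e>0$ and a dyadic $\ell\ge n^{1/10}$, and let $T$ be the set of $t\notin T_0$ with $n/\ell\le\d(t)<2n/\ell$. It suffices to check that $\sum_{t\in T}\pi_L(X_t)\ll_\e n^{1+\e}\kappa L\ell$.

If $\ell>n^{1/3-\e}$, take $K=\min(L,8\ell)$. By Lemma \ref{pairs}, or trivially when $K=L$, the sum is
$$\ll (L/K)E(K)\le\kappa nL\max(K,n^{1/3})\ll n^{1+\e}\kappa L\ell\,.$$
If $\ell\le n^{1/3-\e}$, take $K=\ell n^{-1/20}\le\kappa\ell$. For $L\le K$ the sum is at most $E(L)\le2nLK$. For $L>K$, Lemma \ref{rich} gives $\sum_{t\in T}\d(t)\ll_\e n^{1+\e}K^2$. So by Lemma \ref{pairs} the sum is
$$\ll_\e(L/K)\big(E(K)+n^{1+\e}K^2\big)\ll n^{1+\e}LK\,.$$
This proves (\ref{coll}).

Now let $\Delta\ge1$, $P=\{s:0<|s|\le L,\ \Delta\le\d(s)<2\Delta\}$, and
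$$H=\{(b,x,x')\in X^3:\ x-x'\in P,\ \ b+x,\,b+x'\in S\}\,.$$
By (\ref{good}), each pair $(x,x')$ admits at least $0.4n$ elements $b$, so $|H|\gg n\Delta|P|$. Consider the map $(b,x,x')\mapsto(b+x,b+x')$ on $H$. Each point of its image contributes at least $r^2\Delta$ to the sum in Lemma \ref{six}. Hence the image has $\lesssim n^3L/(r^2\Delta)$ points.

Two triples with the same image have the form $(b,x,x')$ and $(b-t,x+t,x'+t)$. For given $(x,x')$ there are at most $D(x)\lesssim n$ such pairs of triples with $t\in T_0$. Those with $t\notin T_0$ are bounded by (\ref{coll}). By the Cauchy--Schwarz inequality,
$$(n\Delta|P|)^2\lesssim\frac{n^3L}{r^2\Delta}\big(n\Delta|P|+\kappa n^2L\big)\,.$$
Solve this for $\Delta^2|P|$ and sum over dyadic ranges. Since $n/r^2=n^{13/45}$, we obtain, for all $\Delta\ge1$ and $1\le L\le2n$,
\begin{equation}\label{key}
\sum_{0<|s|\le L,\ \d(s)\le\Delta}\d(s)^2\lesssim nL\Big(n^{13/45}+\big(n^{13/45}\kappa\Delta\big)^{1/2}\Big)\,.
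\end{equation}

We use (\ref{key}) twice. For $\Delta=L$ its left side is $E(L)$, by (\ref{basic}). The definition of $\kappa$ then gives
$$\kappa\lesssim n^{-1/20}+n^{-2/45}+\big(n^{-2/45}\kappa\big)^{1/2}\,,$$
and therefore $\kappa\lesssim n^{-2/45}$.

Next let $M=\lceil n^{8/15}\rceil$ and $\Delta=8n/M\le8n^{21/45}$. The right side of (\ref{key}) is now $\lesssim nLr$. If $\d(s)>\Delta$, then Lemma \ref{pairs} gives $\d(s)^2\ll(n/M)\pi_M(X_s)$. Thus
$$E(L)\lesssim nLr+\frac nM\sum_{0<|s|\le L}\pi_M(X_s)\,.$$
For $L=2n$ the last sum is at most $E(M)$. For $L=M$ it is $O(M^{8/3})$, by Lemma \ref{par}. Consequently
$$\E(X)\le n^2+E(2n)\lesssim n^2r+\frac nM\Big(nMr+\frac nM\,M^{8/3}\Big)\ll n^2r\,,$$
and
$$|A+A|\ge|X|^4/\E(X)\gtrsim n^2/r=n^{74/45}\,.$$

It remains to prove the second part of (\ref{goal}). Call a sum popular if it has at least $n^2/(10|A+A|)$ representations. Call a nonzero difference popular if it has at least $n^2/(10|A-A|)$ representations. For at least $n^3/2$ triples $(b,x,x')\in A^3$, the sums $b+x$, $b+x'$ and the difference $x-x'$ are all popular. By Lemma \ref{e3} and the Cauchy--Schwarz inequality, these triples give $\gg n^3/\log n$ distinct pairs $(b+x,b+x')$. Lemma \ref{six} with $L=2n$ now yields
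$$\frac{n^3}{\log n}\cdot\frac{n^6}{|A+A|^2|A-A|}\ll n^4\log n\,.$$
The same argument with the pairs $(x-b,x'-b)$ gives this inequality with $|A-A|^3$ in the denominator. This completes the proof. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{b} T. F. Bloom, {\it Control and its applications in additive combinatorics}, arXiv:2501.09470.

\bibitem{c} A. Cushman, {\it A note on the sum-product problem and the convex sumset problem}, arXiv:2512.13849.

\bibitem{cdw} A. Cushman, C. Demeter, S. Wu, {\it Near optimal three-fold additive energy bound for points on convex curves}, arXiv:2608.12316.

\bibitem{enr} G. Elekes, M. B. Nathanson, I. Z. Ruzsa, {\it Convexity and sumsets}, J. Number Theory 83 (2000), 194--201.

\bibitem{g} M. Z. Garaev, {\it On lower bounds for the $L_1$-norm of exponential sums}, Mat. Zametki 68 (2000), 842--850.

\bibitem{gmw} L. Guth, D. Maldague, H. Wang, {\it Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024), 875--917.

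\bibitem{h} N. Hegyv\'ari, {\it On consecutive sums in sequences}, Acta Math. Hungar. 48 (1986), 193--200.

\bibitem{hs} M. N. Huxley, P. Sargos, {\it Points entiers au voisinage d'une courbe plane de classe $C^n$}, Acta Arith. 69 (1995), 359--366.

\bibitem{j} V. Jarn\'{\i}k, {\it \"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.

\bibitem{k} S. V. Konyagin, {\it An estimate of the $L_1$-norm of an exponential sum}, in: The Theory of Approximations of Functions and Operators, Ekaterinburg, 2000, 88--89.

\bibitem{rs} M. Rudnev, S. Stevens, {\it An update on the sum-product problem}, Math. Proc. Cambridge Philos. Soc. 173 (2022), 411--430.

\bibitem{ss} T. Schoen, I. D. Shkredov, {\it On sumsets of convex sets}, Combin. Probab. Comput. 20 (2011), 793--798; arXiv:1105.3542.

\bibitem{sh} I. D. Shkredov, {\it On sums of Szemer\'edi--Trotter sets}, Proc. Steklov Inst. Math. 289 (2015), 300--309.

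\end{thebibliography}

\end{document}
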